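\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, a4wide, bm}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\newcommand{\U}[1]{\mathrm{U}(1)_{#1}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\rep}[1]{\bm{#1}}
\newcommand{\crep}[1]{\overline{\bm{#1}}}
\newcommand{\Neff}{{\cal N}_{\rm eff}}
\newcommand{\GeV}{\mbox{ GeV}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\begin{document}

\title{\Large\textbf{Dynamical Metastability and Gauge Mediation in\\ Massless Baryon Deformed SQCD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that $\SU{5}$ supersymmetric QCD with seven massless flavours has a calculable metastable vacuum when it is deformed by a baryon and by cubic meson operators. No elementary singlet, second gauge group, quark mass or cancellation between couplings is needed, and the superpotential contains every operator allowed by its classical symmetries. Gaugino condensation in the magnetic $\SU{2}$ sets the scale of supersymmetry breaking and lifts all but one of the pseudomoduli. The baryon stabilises the last one and thereby breaks an anomaly free $R$-symmetry spontaneously. In direct gauge mediation the gaugino masses arise at leading order, with an effective number of messengers equal to $5$. We give an example in which all exotic charged states lie above $10^8\GeV$ and the one-loop visible couplings unify without a Landau pole. We also show that the uplifted vacuum previously proposed for baryon deformed SQCD is a saddle point of the one-loop potential.
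\end{abstract}

\section{Introduction}

Gauge mediation \cite{GR} explains why the soft terms that break supersymmetry (SUSY) are flavour blind, and it allows them to be computed in field theory. Its most economical form is direct mediation \cite{ADS}, in which the Standard Model gauges a flavour symmetry of the SUSY breaking dynamics. The metastable vacuum of Intriligator, Seiberg and Shih (ISS) \cite{ISS} suggested that this dynamics might be as simple as supersymmetric QCD (SQCD).

Three obstacles stand in the way. Gaugino masses vanish at leading order unless the pseudomoduli space has an unstable region \cite{KS}. The many charged mesons and magnetic quarks tend to drive the visible couplings to a Landau pole. Finally, the ISS vacuum relies on a small quark mass, so the hierarchy that dynamical breaking ought to explain is an input.

The first obstacle can be removed by meson deformations \cite{KOO} or by moving to an uplifted vacuum \cite{GKK, KMT, AEG, Maru}. The original uplifted model \cite{GKK} typically has an effective number of messengers $\Neff\sim1/4$. It needs two quark masses and a deformation whose size is tied to them. Curtin and Tsai \cite{CT} reach $\Neff=1$ with no Landau pole, at the price of a singlet sector, an extra gauge group and a tuning of about $10^{-4}$. Closest to the present work is Barnard's proposal \cite{Barnard} to stabilise an uplifted vacuum with a baryon deformation\footnote{Baryon deformations of the ISS vacuum itself were introduced in \cite{ADJK}.} when the magnetic gauge group is $\SU{2}$. That model has no extra fields, but it takes a weak scale quark mass as input, omits multitrace operators and contains charged matter at a TeV.

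Other constructions avoid the quark mass by enlarging the theory. The plateau models \cite{Murayama, DDRG} and their relatives \cite{Luty} use several gauge factors. The dynamical O'Raifeartaigh models of \cite{GISY, BDP}, of which those in \cite{BDP} allow leading order gaugino masses, use elementary singlets. Ibe and Kitano \cite{IK} need only one singlet, but have to assume that incalculable corrections produce a minimum. One may therefore ask whether SQCD alone, with neither masses nor additional fields, can overcome all three obstacles.

We will see that it can. We start by reexamining the vacuum of \cite{Barnard} and find that one of its meson directions is tachyonic at one loop. We then remove the quark masses and consider $\SU{5}$ SQCD with two flavours $P,\tilde P$ and five flavours $T,\tilde T$, with
\be\label{eq:Wel}
W_{\rm el}\sim\frac{1}{M^2}\det T+\frac{1}{M^3}(\tilde PP)(\tilde TT)^2\,,
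\ee
where $M$ is a high scale and all contractions of the second operator are included. Competition between the second operator and the magnetic gaugino condensate gives $\tilde TT$ a small VEV, which breaks SUSY. The same competition stabilises the dangerous meson direction, by a margin that does not depend on any coupling. The adjoint meson becomes a messenger with $\Neff=5$. The couplings need only satisfy inequalities, which are given in \eqref{eq:window}. To our knowledge this is the first calculable model of direct mediation with unsuppressed gaugino masses that is built from SQCD with only massless quarks.

Several ingredients are borrowed. Using the baryon as a mass term on an uplifted branch is the idea of \cite{Barnard}. Obtaining a linear superpotential from gaugino condensation is that of \cite{Murayama, DDRG}. A composite adjoint messenger appears in \cite{IK}, and the need to stabilise adjoint mesons separately was stressed in \cite{CT}.

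We fix our notation in \S\ref{sec:rev}. The one-loop potential of the baryon deformed theory, and its instability, are the subject of \S\ref{sec:BD}. The new vacuum is constructed in \S\ref{sec:vac} and coupled to the visible sector in \S\ref{sec:DM}. Scales, lifetime and unification are treated in \S\ref{sec:PV}, and \S\ref{sec:conc} contains our conclusions.

\section{Review\label{sec:rev}}

\subsection{Soft masses}

Let SUSY be broken by the $F$-term of a field $X$, and write the visible soft masses as
\be
m_{\lambda}=\frac{\alpha}{4\pi}\Lambda_G\,,\qquad m_{\tilde f}^2=2\sum_rC_r\left(\frac{\alpha_r}{4\pi}\right)^2\Lambda_S^2\,,\qquad\Neff=\frac{|\Lambda_G|^2}{\Lambda_S^2}\,.
\ee
For messengers with masses $M_i(X)$ and indices $n_i$ one has, at leading order in $F_X$ \cite{GR, CFS},
\be\label{eq:soft}
\Lambda_G=F_X\sum_in_i\,\partial_X\ln M_i\,,\qquad
\Lambda_S^2=\frac12|F_X|^2\sum_in_i\,\partial_X\partial_{\bar X}\left(\ln|M_i|^2\right)^2\,.
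\ee
Here $n=1$ for a $\rep5\oplus\crep5$ of $\SU{5}$ and $n=5$ for a $\rep{24}$. If all $X$ dependent masses are proportional to $X$, then $\Neff$ is their total index.\footnote{Ref.~\cite{Barnard} quotes $\Neff=1/8$. For its two pairs of messengers \eqref{eq:soft} gives $2$, and this is the fairer number to compare with ours.}

\subsection{The magnetic theory}

Below its strong coupling scale $\Lambda$, $\SU{5}$ SQCD with seven flavours is described by an infrared free $\SU{2}$ theory \cite{Seiberg}. Following \cite{Barnard}, we split the magnetic quarks and the meson into blocks of size two and five,
\be
q=\begin{pmatrix}x\\ y\end{pmatrix},\qquad\tilde q=\begin{pmatrix}\tilde x&\tilde y\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\phi&\tilde\rho\\ \rho&\chi\end{pmatrix}\leftrightarrow\frac1\Lambda\begin{pmatrix}\tilde PP&\tilde PT\\ \tilde TP&\tilde TT\end{pmatrix}.
\ee
These fields are canonically normalised. The electric baryon $\det T$ maps to $\epsilon^{ab}x_{1a}x_{2b}$, where $a,b$ are magnetic colours, so adding it gives
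\be\label{eq:Wq}
\frac1hW_q=\tilde q\Phi q+m_q\epsilon^{ab}x_{1a}x_{2b}\,.
\ee
We take $h$ and $m_q$ positive. It will be useful to write
\be
\phi=X\,\mathbf 1+\phi_a\sigma_a\,,\qquad\Tr\phi^\dag\phi=2|X|^2+2|\vec\phi|^2\,,\qquad\det\phi=X^2-\vec\phi^{\,2}\,,
\ee
where $|\vec\phi|^2=\bar\phi_a\phi_a$ and $\vec\phi^{\,2}=\phi_a\phi_a$.

Integrating out chiral fields with mass matrix ${\cal M}$ corrects the K\"ahler potential by \cite{GRU}
\be\label{eq:K1}
\delta K=-\frac{1}{32\pi^2}\Tr\,{\cal M}^\dag{\cal M}\left(\ln\frac{{\cal M}^\dag{\cal M}}{\mu_0^2}-1\right),
\ee
with $\mu_0$ the renormalisation scale. This reproduces the Coleman-Weinberg potential at leading order in $F/{\cal M}^2$, which is all that we will need.

\section{Baryon deformations at one loop\label{sec:BD}}

Suppose that $q=\tilde q=\rho=\tilde\rho=0$ and that the superpotential contains a term $hw_0X$. In \cite{Barnard} this comes from a quark mass and $w_0=-2\mu^2$. The tree level energy is $V_0=\frac12h^2|w_0|^2$.

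The mass terms for $x$ and $\tilde x$ are invariant under independent $\SU{2}$ rotations of the two, so we may diagonalise $\phi$ to compute their spectrum. There are four chiral fields of mass $hs_+$ and four of mass $hs_-$. In units where $m_q=1$,
\be\label{eq:inv}
I_1\equiv s_+^2+s_-^2=1+\Tr\phi^\dag\phi\,,\qquad I_2\equiv s_+^2s_-^2=|\det\phi|^2\,.
\ee
Up to a constant rescaling of the fields, \eqref{eq:K1} then gives
\be\label{eq:V1}
V=V_0\left[1+\frac{h^2}{16\pi^2}\,U\right],\qquad U=\partial_X\partial_{\bar X}G\,,\qquad G=s_+^2\ln s_+^2+s_-^2\ln s_-^2\,.
\ee

\subsection{The singlet direction\label{sec:singlet}}

Set $\vec\phi=0$ and define
\be
t=|X|^2\,,\qquad r=\sqrt{1+4t}\,,\qquad L=\ln\frac{r+1}{r-1}\,.
\ee
Primes denote $t$ derivatives, so $r'=2/r$ and $L'=-1/(rt)$. From \eqref{eq:inv} we have $s_\pm=(r\pm1)/2$ and $G=(1+2t)\ln t+rL$. Hence
\be\label{eq:U}
U=(tG')'=4+2\ln t-\frac{2}{r^2}+\frac{r^2+1}{r^3}L\,.
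\ee
This function is known \cite{CFS, Barnard, BDP}, and its minimum has been located numerically. The minimum can also be established analytically. Differentiating once more,
\be\label{eq:Up}
U'=\frac{2(r^2+3)}{r^5}\,(H-L)\,,\qquad H=2r\,\frac{2r^2+3}{r^2+3}\,.
\ee
$H$ is positive and strictly increasing, while $L$ decreases from $\infty$ to $0$. So $U'$ has exactly one zero, $t_0$, and $U''(t_0)>0$. At $|X|=0.24$ we have $H\approx2.864<L\approx2.961$, and at $|X|=0.25$ we have $H\approx2.894>L\approx2.887$. Restoring units, the minimum lies at
\be\label{eq:Xmin}
0.24\,m_q<|X|<0.25\,m_q\,,
\ee
with $s_-\approx0.059\,m_q$ and depth $U(0)-U(t_0)\approx0.5$. It breaks the $R$-symmetry, which is possible because $R(\tilde x)=-1$ \cite{Shih}.

\subsection{The triplet direction\label{sec:triplet}}

In \cite{Barnard} the flavour group is gauged, and the traceless diagonal part of $\phi$ is then taken to be fixed by $D$-terms. These are proportional to $\Tr\sigma_a[\phi,\phi^\dag]$, however, and vanish for any diagonal $\phi$. The vector masses do not depend on $X$, so at one loop they do not contribute to \eqref{eq:V1} either. The stability of $\vec\phi$ therefore has to be checked.

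Regard $G$ as a function of $I_1$ and $I_2$, and let $\ell=L/r$. At $\vec\phi=0$,
\be
\frac{\partial G}{\partial I_1}=1+\frac{s_+^2\ln s_+^2-s_-^2\ln s_-^2}{s_+^2-s_-^2}=1+\ln t+(1+2t)\ell\,,\qquad
\frac{\partial G}{\partial I_2}=-\frac{\ln(s_+^2/s_-^2)}{s_+^2-s_-^2}=-2\ell\,.
\ee
To second order $\delta I_1=2|\vec\phi|^2$ and $\delta I_2=-(\bar X^2\vec\phi^{\,2}+{\rm c.c.})$. We apply $\partial_X\partial_{\bar X}$ to $\delta G$ and then choose $X$ real, to find
\be\label{eq:dU}
\delta U=2A\,|\vec\phi|^2-2B\left(\vec\phi^{\,2}+{\rm c.c.}\right),
\ee
where
\begin{align}
A&=\left(t\left[(1+2t)\ell\right]'\right)'=\frac{3-r^2}{r^4}+\frac{(r^2-1)(r^2+3)}{2r^5}L=2-tU'\,,\nonumber\\
B&=-t\left(3\ell'+t\ell''\right)=\frac{r^2+3}{2r^4}+\frac{3(r^4-1)}{4r^5}L\,.
\end{align}
For real $\phi_a$ the coefficient of $|\vec\phi|^2$ in \eqref{eq:dU} is $2A-4B$. At the minimum \eqref{eq:Xmin} we have $A=2$ exactly. We also have $r^2<5/4$, so the first term of $B$ already exceeds $1$. The real triplet is therefore tachyonic. With $B\approx2.06$ and $V_0=2h^2\mu^4$, its mass-squared is
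\be\label{eq:tach}
m^2\approx-4.2\,\frac{h^4\mu^4}{16\pi^2m_q^2}\,.
\ee

The messenger coupling $\Tr\rho\phi\tilde\rho$ of \cite{Barnard} does not help. It adds $c\ln|\det\phi|^2$ to $U$, with $c>0$. A stationary point then has $tU'=-2c$, so $t<t_0<1/16$, and the triplet coefficient becomes $4(1-B)+2c(2-1/t)<0$. Thus the point used for mediation in \cite{Barnard} is a saddle at one loop.\footnote{Two-loop effects of a gauged flavour $\SU{2}$ with coupling $g_F$ scale as $g_F^4/(16\pi^2h^2)$ relative to \eqref{eq:tach}. They could matter for large enough $g_F$, but not for weak gauging.} It is an example of the adjoint instability described in \cite{CT}.

The other candidate in \cite{Barnard} sits at $\phi=0$ and has an antibaryon term of the same magnitude as the baryon term. After rephasing $X$, the masses at $\vec\phi=0$ are $s_\pm=|1\pm X|$, so $U=\ln|1-X^2|^2+\mbox{const}$. At the order we are working this too is a saddle, now in the complex $X$ plane.

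\section{Removing the quark masses\label{sec:vac}}

The baryon successfully stabilises $X$. What is missing is a mass for $\vec\phi$ that leaves $X$ flat. A superpotential proportional to $\sqrt{\det\phi}$ does this, and the magnetic gauge group generates one as soon as $\chi$ has a VEV.

\subsection{Symmetries and superpotential}

We impose the global symmetries of Table \ref{tab:charges}. The $\U{R}$ is free of gauge anomalies, since the gauginos contribute $5$ and the quarks $\frac52\left(\frac25-1\right)+\frac52\left(-\frac25-1\right)=-5$. The $\U{A}$ is anomalous, a point to which we return in \S\ref{sec:corr}.

\begin{table}[!htb]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cccc|cccccccc|}\hline
 & P&\tilde P&T&\tilde T & x&\tilde x&y&\tilde y&\phi&\rho&\tilde\rho&\chi\\\hline
\SU{2}&\rep2&\rep2&\rep1&\rep1&\rep2&\rep2&\rep1&\rep1&\rep1\oplus\rep3&\rep2&\rep2&\rep1\\
\SU{5}&\rep1&\rep1&\rep5&\crep5&\rep1&\rep1&\crep5&\rep5&\rep1&\crep5&\rep5&\rep1\oplus\rep{24}\\
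\U{P}&1&-1&0&0&0&0&1&-1&0&1&-1&0\\
\U{A}&0&-2&0&1&0&2&0&-1&-2&1&-2&1\\
\U{R}&1&1&\frac25&-\frac25&1&-1&\frac85&\frac25&2&\frac35&\frac75&0\\\hline
\end{array}
\]
\caption{\em Global charges of the electric (left) and magnetic (right) fields. Colour representations are not shown.\label{tab:charges}}
\end{table}

Consider a superpotential term containing $p$ factors of $P$. By $\U{P}$ it has $p$ factors of $\tilde P$, and by $\U{A}$ it has $2p$ factors of $\tilde T$. Colour invariance requires $2p+5b$ factors of $T$ for some integer $b$, and $R=2$ gives $p+b=1$. The number of $T$'s is then $5-3p$, so $p=0$ or $p=1$. The first case is the baryon. The second gives four operators cubic in the mesons. Hence \eqref{eq:Wel} is the most general superpotential to all orders in $1/M$.

Its magnetic image is
\be\label{eq:Wmg}
\frac1hW_{\rm mg}=\frac1hW_q+\frac12(\Tr\phi)f(\chi)+\Tr\left[\tilde\rho\,\hat f(\chi)\,\rho\right],
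\ee
with
\be
f=\frac{\eta_1}{2}\Tr\chi^2+\frac{\eta_2}{10}(\Tr\chi)^2\,,\qquad\hat f=\eta_3\chi+\frac{\eta_4}{5}\Tr\chi\,.
\ee
The $\eta_i$ are small complex numbers of comparable size, and we write $\eta=\eta_1+\eta_2$. We call them generic if
\be\label{eq:generic}
\eta\,,\qquad2\eta_1+\eta_2\,,\qquad\eta+\eta_3+\eta_4
\ee
are all non-zero and of that same size. There is no linear term in \eqref{eq:Wmg}, and every $F$-term vanishes at $q=\tilde q=\chi=\rho=\tilde\rho=0$. Any SUSY breaking vacuum thus has lower states that are visible at tree level, as \cite{KS} requires.

\subsection{Gaugino condensation}

When $\det\Phi\neq0$ all fourteen magnetic doublets are massive. The remaining pure $\SU{2}$ theory generates $W=2\Lambda_L^3$, where $\Lambda_L^6$ is proportional to the Pfaffian of the doublet mass matrix \cite{IP}. In the basis $(q,\tilde q)$ the baryon occupies the $qq$ block and the $\tilde q\tilde q$ block vanishes. The Pfaffian is therefore proportional to $\det\Phi$ and independent of $m_q$. We obtain
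\be\label{eq:Weff}
\frac1hW_{\rm eff}=\frac12(\Tr\phi)f(\chi)+\Tr\left[\tilde\rho\,\hat f(\chi)\,\rho\right]+2\left(\frac{\det\Phi}{\Lambda_m}\right)^{1/2},
\ee
where $\Lambda_m$ is the holomorphic magnetic scale with a power of $h$ absorbed. The two signs of the square root are the two phases of the condensate.

Now use $\det\Phi=\det\chi\,\det(\phi-\tilde\rho\chi^{-1}\rho)$ and expand to second order in $\vec\phi$, $\rho$ and $\tilde\rho$:
\be\label{eq:Wexp}
\frac1hW_{\rm eff}=X\,w(\chi)-d(\chi)\frac{\vec\phi^{\,2}}{X}+\Tr\left[\tilde\rho\left(\hat f(\chi)-d(\chi)\chi^{-1}\right)\rho\right],
\ee
where
\be
w=f+2d\,,\qquad d=\left(\frac{\det\chi}{\Lambda_m}\right)^{1/2}.
\ee
At $\vec\phi=\rho=\tilde\rho=0$ this is exactly linear in $X$, as the $R$-symmetry demands. A critical point of $w$ at which $w\neq0$ gives a SUSY breaking pseudomoduli space.

\subsection{The vacuum}

Look for such a point at $\chi=v\mathbf1$, and label values there by a subscript $0$. We have $f_0=\frac52\eta v^2$ and $\partial w/\partial\chi=(\eta v+d_0/v)\mathbf1$. The derivative vanishes when $d_0=-\eta v^2$. Squaring this condition and using $d_0^2=v^5/\Lambda_m$ gives
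\be\label{eq:v}
v=\eta^2\Lambda_m\,,\qquad w_0=-\frac12d_0=\frac12\eta^5\Lambda_m^2\,,
\ee
on one of the two branches. So SUSY is broken, with
\be\label{eq:F}
|F_X|=\frac h4|\eta v^2|\,,\qquad V_0=2|F_X|^2\,,\qquad\Lambda_F\equiv\left|\frac{F_X}{X}\right|=\frac{h|d_0|}{4|X|}\,.
\ee
Both $v$ and $F_X$ are far below the strong scale because they are powers of $\eta$.

To test stability write $\chi=v\mathbf1+\delta$, with $\delta=z_1\mathbf1/\sqrt5+z_{24}$ and $z_{24}$ traceless. To second order
\be
2d=2d_0\left[1+\frac{\Tr\delta}{2v}-\frac{\Tr\delta^2}{4v^2}+\frac{(\Tr\delta)^2}{8v^2}\right],
\ee
and so
\be\label{eq:kappa}
w=w_0+\frac12\kappa_1z_1^2+\frac12\kappa_{24}\Tr z_{24}^2\,,\qquad\kappa_1=-\frac\eta2\,,\qquad\kappa_{24}=2\eta_1+\eta_2\,.
\ee
The $F$-term potential that follows from \eqref{eq:Wexp} is, to the same order,
\begin{align}\label{eq:V2}
\frac{V-V_0}{h^2}={}&\sum_z\left[|\kappa_zX|^2|z|^2+\frac12\re\left(\bar w_0\kappa_zz^2\right)\right]
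+|\eta+\eta_3+\eta_4|^2|v|^2\left(|\rho|^2+|\tilde\rho|^2\right)\nonumber\\
&+\frac{2|d_0|^2}{|X|^2}|\vec\phi|^2+\re\left(\bar w_0d_0\frac{\vec\phi^{\,2}}{X^2}\right),
\end{align}
where $z$ runs over the 25 canonical components of $\chi$. The scalar mass-squareds are
\begin{align}\label{eq:masses}
\chi\quad:&\quad h^2\left(|\kappa_zX|^2\pm\tfrac14|\kappa_z\eta v^2|\right),\nonumber\\
\rho,\tilde\rho\quad:&\quad h^2|\eta+\eta_3+\eta_4|^2|v|^2\,,\nonumber\\
\vec\phi\quad:&\quad h^2\frac{|d_0|^2}{|X|^2}\left(1\pm\left|\frac{w_0}{2d_0}\right|\right)=(16\pm4)\Lambda_F^2\,.
\end{align}
For generic couplings the first two are positive whenever $|X|\gg|v|$. The triplet is stable precisely when
\be\label{eq:crit}
|w_0|<2|d_0|\,.
\ee
This would fail if SUSY breaking came mainly from a quark mass. Here the equation of motion of $\chi$ fixes $|w_0/2d_0|=1/4$ for all couplings.

Only $X$ remains flat. Its superpotential is $hw_0X$ and its K\"ahler potential is corrected by loops of $x$ and $\tilde x$, which is the problem solved in \S\ref{sec:singlet}. The vacuum is therefore
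\be\label{eq:vacuum}
q=\tilde q=0\,,\qquad\Phi=\begin{pmatrix}X\mathbf1_2&0\\0&\eta^2\Lambda_m\mathbf1_5\end{pmatrix},\qquad|X|\approx\frac{m_q}{4}\,.
\ee
It preserves $\SU{2}\times\SU{5}\times\U{P}$. The phase of $X$ is the $R$-axion, and every other scalar is massive.

\subsection{Corrections\label{sec:corr}}

We assumed above that $|X|\gg|v|$. We also want all magnetic quarks to decouple at weak coupling. The lightest are the $y$'s, with mass $m_y=h|v|$, and $\Lambda_L^3=hXd_0$ gives
\be
\left|\frac{\Lambda_L}{m_y}\right|^3=\frac{|X|}{h^2|\eta|\Lambda_m}\,.
\ee
The analysis is thus under control when
\be\label{eq:window}
|\eta|^2\Lambda_m\ll m_q\ll h^2|\eta|\Lambda_m\,,\qquad m_q\ll\frac{h\Lambda}{4\pi}\,.
\ee
The first range spans a factor of order $1/|\eta|$. Within it the neglected effects are small, as we now check.

The $x$ scalars receive off-diagonal mass-squareds of size $h|F_X|$. Relative to $h^2s_-^2$ these are about $5|\eta||v/X|^2$, so no magnetic quark is tachyonic and \eqref{eq:K1} is accurate. The one-loop term \eqref{eq:dU} shifts the triplet mass-squareds by less than $h^2\Lambda_F^2/16\pi^2$, to be compared with $12\Lambda_F^2$. Loops of $\chi$ correct \eqref{eq:V1} at relative order $|\eta|^2$.

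Confinement adds a term of order $|\Lambda_L|^2$ to the K\"ahler potential. This changes the metrics of $X$ and $\chi$ by $|\Lambda_L/X|^2$ and $|\Lambda_L/v|^2$ respectively. Physics at the scale $\Lambda$ changes the metric of $X$ by $|X/\Lambda|^2$, which is why we imposed the last inequality in \eqref{eq:window}. Higher loops are suppressed by $h^2/16\pi^2$ and $g^2/16\pi^2$, where $g$ is the magnetic gauge coupling. Both fall logarithmically as the scales are separated. Running below $m_q$ rescales the masses of $y$, $\rho$ and $\chi$ but does not affect \eqref{eq:v}.

The Hessian at \eqref{eq:vacuum} is positive definite apart from the $R$-axion, which is exactly flat, and the unbroken symmetries forbid tadpoles for non-singlets. Small corrections can therefore only displace the minimum slightly. We conclude that the vacuum exists for all generic couplings sufficiently far inside the range \eqref{eq:window}.

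There is one assumption about the ultraviolet to record. The electric instanton factor $\Lambda^8$ carries one unit of $\U{A}$ charge. Repeating our counting with this spurion allows just two more operators, $\Lambda^8(\tilde PP)(\tilde TT)/M^9$ and $\Lambda^{16}\tilde PP/M^{15}$. With order one coefficients they would be comparable to $f_0$. We have taken them to be absent. They are not generated if the cubic meson operators come from integrating out heavy colour singlets, because the exact superpotential is then linear in the quark mass matrix \cite{ILS}. Since \eqref{eq:crit} holds with a factor of four to spare, the vacuum also survives for a finite range of their coefficients.

\subsection{More colours}

The construction extends to $\SU{N}$ with $N+2$ flavours for any odd $N=2k+1\ge5$. Take $R(T)=-R(\tilde T)=2/N$ and give $\tilde P$ charge $-k$ under $\U{A}$. An allowed operator now contains $N-(k+1)p$ factors of $T$, so again $p\le1$. The function $f$ is homogeneous of degree $k$, and $d^2=\det\chi/\Lambda_m^{N-4}$.

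At $\chi=v\mathbf1$ stationarity reads $kf_0+Nd_0=0$, which has one non-zero solution for $v$. It follows that
\be
w_0=-\frac{d_0}{k}\,,\qquad\left|\frac{w_0}{2d_0}\right|=\frac{1}{2k}<1\,,\qquad\kappa_1=\frac{d_0}{2v^2}\,.
\ee
The adjoint coupling equals $-kd_0/v^2$ when $f\propto\Tr\chi^k$, so it is non-zero generically, as is the $\rho$ mass. The $x$ sector is unchanged. The vacuum therefore exists for each such $N$, with the first range in \eqref{eq:window} replaced by $|v|\ll m_q\ll h^2|v^3/d_0|$.

\section{Direct mediation\label{sec:DM}}

We return to $N=5$ and identify the flavour $\SU{5}$ with the visible GUT group. The charged states have supersymmetric masses
\be\label{eq:mess}
m_y=h|v|\,,\qquad m_\chi=h|\kappa_{24}X|\,,\qquad m_\rho=h|\eta+\eta_3+\eta_4||v|\,,
\ee
and indices $2$, $5$ and $2$. Only $m_\chi$ depends on $X$, and $\Lambda_F/m_\chi\sim|v/X|^2\ll1$. Equation \eqref{eq:soft} gives
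\be\label{eq:Neff}
|\Lambda_G|=5\Lambda_F\,,\qquad\Lambda_S^2=5\Lambda_F^2\,,\qquad\Neff=5\,.
\ee
For general odd $N$ the same argument gives $\Neff=N$.

Anomaly matching provides a check. The only source of $R$ breaking is $X$, so the coefficient in $\Lambda_G$ is fixed by the $\U{R}\,\SU{5}^2$ anomaly of the massive fields. In the magnetic theory $\chi$ contributes $-5$, while the $y$ and $\rho$ pairs have total $R$-charge 2 and contribute nothing. In the electric theory the five colours of $T$ and $\tilde T$ also give $-5$.

Direct mediation can fail if charged hidden fields have a large mass supertrace, since this feeds negative terms into the sfermion masses \cite{AMM, PT}. Here $\rho$ and $y$ do acquire soft masses, from one-loop diagrams containing an $x$ or an $\tilde x$. Summing over both members of a pair, the $X$ dependence of $\sum\ln Z$ is proportional to the trace of $\ln{\cal M}^\dag{\cal M}$ over the $x$ sector. By \eqref{eq:inv} this is a multiple of $\ln|\det\phi|^2$, which is annihilated by $\partial_X\partial_{\bar X}$. The one-loop supertrace therefore vanishes. The remaining corrections to \eqref{eq:Neff} are suppressed by hidden sector loop factors, some multiplied by logarithms of the mass ratios.\footnote{The baryon violates messenger parity. The resulting hypercharge $D$-term \cite{DG} cancels within complete $\SU{5}$ multiplets, so it needs both a hidden sector loop and $\SU{5}$ breaking. For $h\sim1$ it may still matter for the right-handed sleptons. We have not computed it.}

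\section{Phenomenological viability\label{sec:PV}}

As in \cite{MN, Barnard}, the sizes of the magnetic couplings can be estimated from their electric origin. With $\varepsilon=\Lambda/M$ and a coefficient $c_B$ for the baryon,
\be\label{eq:count}
\eta_i\sim\varepsilon^3\,,\qquad m_q\sim c_B\varepsilon^2\Lambda\,.
\ee
If we set $\Lambda_m\sim\Lambda$ and $h\sim1$, then \eqref{eq:v} and \eqref{eq:F} give
\be
v\sim\varepsilon^6\Lambda\,,\qquad\Lambda_F\sim\frac{\varepsilon^{13}}{c_B}\Lambda\,.
\ee
A mild separation between $\Lambda$ and $M$ thus generates the whole hierarchy, and the soft scale is an output. The range \eqref{eq:window} becomes $\varepsilon^4\ll c_B\ll\varepsilon$. Parametric control therefore asks for a somewhat small $c_B$. This is technically natural, as baryon number is restored at $c_B=0$.

In practice the identification $\Lambda_m\sim\Lambda$ misses a large numerical factor, which relaxes the upper limit on $c_B$. For fields normalised at a scale $\mu_0$ above the quark masses, the holomorphic scale obeys $h^5\Lambda_m=\mu_0\,g^4e^{8\pi^2/g^2}$ \cite{AM}. The function of $g$ on the right is never smaller than $(4\pi^2e)^2\approx10^4$. For $h\sim1$, $\Lambda_m$ therefore lies some four orders of magnitude above the scale where $g$ becomes strong. It is not the mass of any state.

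As an example take
\be\label{eq:bench}
\begin{gathered}
h=1\,,\qquad\eta_1=\eta_3=5\times10^{-5}\,,\qquad\eta_2=\eta_4=0\,,\\
m_q=1.6\times10^{15}\GeV\,,\qquad\Lambda_m=1.6\times10^{21}\GeV\,.
\end{gathered}
\ee
The two zeros merely simplify the arithmetic. These values correspond to $g^2/16\pi^2\approx0.04$ at the scale $|X|$ and to a strong scale $\Lambda\sim1.5\times10^{17}\GeV$. If $M$ is the reduced Planck mass $M_{\rm Pl}$, they agree with \eqref{eq:count} at $c_B=1$ to within a factor of five. The leading order scales are listed in Table \ref{tab:bench}. The least separated are $m_y$ and $\Lambda_L$, which differ by a factor of six, so the entries should be read as estimates.

\begin{table}[!htb]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|cccccc|}\hline
|X|&m_y&|\Lambda_L|&m_\chi&m_\rho&\Lambda_F\\\hline
4\times10^{14}&4\times10^{12}&7\times10^{11}&4\times10^{10}&4\times10^{8}&5\times10^{5}\\\hline
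\end{array}
\]
\caption{\em Scales in GeV for the parameters \eqref{eq:bench}.\label{tab:bench}}
\end{table}

The gluino mass is about $14$ TeV and the right-handed sleptons lie at a few TeV. The gravitino mass is $m_{3/2}=\sqrt{V_0/3}/M_{\rm Pl}\approx70\GeV$, so Planck suppressed contributions to the slepton mass-squareds are of relative size $10^{-3}$. The supergravity tadpole for $X$ gives the $R$-axion a mass \cite{BPR}. Its size is about $3|X|V_0/M_{\rm Pl}\approx5\times10^{-4}V_0$, below the depth $3\times10^{-3}V_0$ of the one-loop minimum.

The lifetime can be bounded without finding the bounce, by an argument similar to that of \cite{ST}. Use real canonical fields $\varphi$, and let $u$ be the distance from the circle of vacua \eqref{eq:vacuum}. Suppose that $V\ge V_{\rm vac}\approx V_0$ for $u<\Delta$. Since $V\ge0$ everywhere, we have $V_{\rm vac}-V\le V_{\rm vac}u^4/\Delta^4$. Stationarity under dilations shows that any bounce has action $S=\frac14\int|\partial\varphi|^2=\int(V_{\rm vac}-V)$. The sharp Sobolev inequality \cite{Talenti} states that $\int u^4\le\frac{3}{32\pi^2}\left(\int|\partial u|^2\right)^2$, and $|\partial u|\le|\partial\varphi|$. Together these give $S\le3V_{\rm vac}S^2/(2\pi^2\Delta^4)$, or
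\be
S\ge\frac{2\pi^2\Delta^4}{3V_{\rm vac}}\approx\frac{16\pi^2}{3h^2|\eta|^2}\left(\frac{\Delta}{|v|}\right)^4.
\ee
The corrections to \eqref{eq:V2} are governed by ratios of the fluctuations to $v$ or $X$. We therefore estimate $\Delta$ to be a fixed fraction of $|v|$, which makes $S$ grow at least as $1/|\eta|^2$. For \eqref{eq:bench}, $\Delta=0.1|v|$ gives $S\gtrsim2\times10^6$. The cosmological requirement $S\gtrsim400$ needs only $\Delta\gtrsim0.012|v|$.

Finally, consider unification. In our example $\Lambda$ exceeds $M_{\rm GUT}=2\times10^{16}\GeV$, so the magnetic description applies all the way up. The states \eqref{eq:mess} form complete $\SU{5}$ multiplets, and at one loop they shift the unified coupling by
\be
\delta\alpha_{\rm GUT}^{-1}=-\frac{1}{2\pi}\left[2\ln\frac{M_{\rm GUT}}{m_\rho}+5\ln\frac{M_{\rm GUT}}{m_\chi}+2\ln\frac{M_{\rm GUT}}{m_y}\right]\approx-\frac{35+66+17}{2\pi}\approx-19\,.
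\ee
The bracket is $118$, inside the usual limit of $150$ \cite{GR}. With superpartners near $10$ TeV the unshifted value is $\alpha_{\rm GUT}^{-1}\approx26$. The couplings therefore unify at $\alpha_{\rm GUT}^{-1}\approx7$, before any Landau pole is reached.

\section{Conclusions\label{sec:conc}}

We have constructed a model of direct gauge mediation from massless SQCD and the most general superpotential that respects a simple set of symmetries. The baryon deformation stabilises the partner of the Goldstino, as proposed in \cite{Barnard}, but on its own it leaves a tachyonic flavour triplet. Replacing the quark masses by cubic meson operators cures this. The magnetic gaugino condensate then takes part in SUSY breaking, and the balance that determines the scale of the breaking also makes the triplet massive.

Compared with earlier uplifted vacua of SQCD, the model has no small input mass, no additional sector, no tuning and no charged exotics near the TeV scale. It has $\Neff=5$, against about $1/4$ in \cite{GKK} and $1$ in \cite{CT}. Its existence follows from Seiberg duality, an exact superpotential and a one-loop potential whose minimum is established analytically.

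Some matters remain open. One of the symmetries is anomalous, which constrains the physics at the scale $M$ as described in \S\ref{sec:corr}. Unification has been examined at one loop only, and the unified coupling is large enough to warrant a two-loop study. We have not addressed the $\mu$ problem or cosmology. In particular the $\rho$'s are stable under $\U{P}$, so their abundance must be kept small, for instance by a low reheating temperature.

\end{document}
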